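\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Res}{\operatorname{Res}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Node formula for confluent supersymmetric quantum mechanics
of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real zeros of the Wronskian of an arbitrary family of Jordan chains of a
Schr\"odinger Hamiltonian are counted. The chains may have any length, and
their energies may lie in gaps, on bound states, in the continuum or in
complex conjugate pairs. The count is exact for every smooth Hamiltonian on
the line which is bounded below, and on other intervals under a condition at
the ends. It gives necessary and sufficient conditions for a confluent SUSY
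transformation of any order to be regular, as well as the spectrum of the
partner. The results are applied to the Coulomb potential.
\end{abstract}

\section{Introduction.}

Supersymmetric quantum mechanics (SUSY QM) turns a solvable Hamiltonian into a
partner whose spectrum differs at a few chosen energies. The new potential is
$V-2(\ln W)''$, where $W$ is the Wronskian of the seed solutions \cite{cr55},
so it is regular only when $W$ has no nodes. Fern\'andez and
Salinas-Hern\'andez \cite{fs05} showed that this formula covers the confluent
second-order algorithm if the seeds form a Jordan chain of length two, and they
used it to build regular Coulomb partners. The formula is now known for chains
of any length \cite{ma92,sh13,be16}.

Less is known about the nodes. Regularity conditions are available for chains
of length two \cite{fs05,gt96} and three \cite{fs11}, and for some iterated
families \cite{gq15}. Contreras-Astorga and Schulze-Halberg \cite{cs17} named
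the higher orders as a principal open question. They found a recursion for $W$
and treated examples of orders four and five, but left the general analysis
open. Andrianov and Sokolov \cite{as07} factorized transformations which are
already known to be regular, for a special class of potentials and with the
real factorization energies below the continuum. In the non-confluent case,
Krein and Adler \cite{kr57,ad94} characterized the nodeless Wronskians of bound
states. Garc\'{\i}a-Ferrero and G\'omez-Ullate \cite{gg15} counted the nodes of
such Wronskians under a non-degeneracy hypothesis, and Gesztesy, Simon and
Teschl \cite{gst96} counted them for two solutions, each obeying one boundary
condition.

In this paper we count the nodes for arbitrary seeds. Their number, with a
natural weight, is the number of levels at which the polynomial of the SUSY
algebra is negative, plus one explicit non-negative integer for each chain
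(Theorem~\ref{th1}). On the line this solves the regularity problem at all
orders for Hamiltonians bounded below (Theorem~\ref{th2}), and it determines the
partner spectrum (Theorem~\ref{th3}). It also removes the non-degeneracy
hypothesis of \cite{gg15}.

Several of our tools are borrowed. The weight of a node is the one which
Grinevich and Novikov \cite{gn13} attached to a pole, when they related the
poles of singular finite-gap potentials to negative squares. The use of broken
solutions comes from Morse index theory \cite{ed64}. The integer attached to a
chain, and its description through distributions, are modelled on the
multiplicity of a generalized pole of a generalized Nevanlinna function
\cite{la86,jlt92}.

Section 2 introduces the quantities which enter the formula, and section 3
derives it. In section 4 we classify the regular transformations. Section 5
treats the Coulomb potential and section 6 contains our conclusions.

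\section{Supersymmetric quantum mechanics of order $N$.}

Let $V$ be real and smooth on $(a,b)$, $-\infty\le a<b\le\infty$. By $H$ we
denote both $-d^2/dx^2+V$ and a fixed self-adjoint realization of it with
separated boundary conditions. We write $(f,g)=\int_a^b fg\,dx$, without
conjugation, and $W(f,g)=fg'-gf'$. Standard Weyl theory will be used freely
\cite{te14}.

Take distinct factorization energies $\epsilon_1,\dots,\epsilon_M$ and Jordan
chains
\begin{equation}
(H-\epsilon_j)u_{j,0}=0,\quad u_{j,0}\neq0,\qquad
(H-\epsilon_j)u_{j,i}=u_{j,i-1},\quad 0<i<k_j .
\end{equation}
The chains with real $\epsilon_j$ are real, and the others come in conjugate
pairs. Let $K$ be the span of all the $u_{j,i}$, let $W(x)$ be their Wronskian,
and put
\begin{equation}
N=\sum_jk_j,\qquad P(z)=\prod_j(z-\epsilon_j)^{k_j}.
\end{equation}
Nothing is lost by allowing one chain per energy. Indeed, if an $H$-invariant
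space $K$ contains two independent solutions of energy $\epsilon$, its Wronskian
is a constant multiple of that of $(H-\epsilon)K$.

Where $W\ne0$, let $A=d^N/dx^N+\cdots$ be the real operator with kernel $K$, and
let $\widetilde H=H-2(\ln W)''$. Then \cite{cr55,as07}
\begin{equation}\label{susy}
\widetilde HA=AH,\qquad A^\dagger A=P(H),\qquad
W(A\psi_1,A\psi_2)=P(z)W(\psi_1,\psi_2),
\end{equation}
where $H\psi_i=z\psi_i$. These identities follow by composing $N$ first-order
steps.

\subsection{The weight of a node.}

The non-zero elements of $K$ solve $P(H)f=0$, so at a point $x_0$ they have $N$
distinct finite orders of vanishing. Since $H$ lowers an order $s\geq2$ to
$s-2$, these orders are $0,2,\dots,2N_e-2$ and $1,3,\dots,2N_o-1$, with
$N_e+N_o=N$. Let $m$ be the non-negative one among $N_o-N_e$ and $N_e-N_o-1$.
The order of $W$ at $x_0$ is the sum of the $N$ orders minus $N(N-1)/2$, which
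equals $m(m+1)/2$. Thus the nodes are isolated, and near a node the new
potential behaves as $m(m+1)/(x-x_0)^2$.

The orders which are at least $N$ are $N+m-1,N+m-3,\dots$, so the Wronskian
matrix has corank $d(x_0)=\lceil m/2\rceil$. We define the number of nodes as
\begin{equation}
\nu=\sum_{a<x<b}d(x)\in\{0,1,\dots,\infty\}.
\end{equation}
Simple and triple zeros count once, and $\nu=0$ means that $W$ is nodeless.

\subsection{The index of a chain.}

For non-real $z$ let $\psi_a(x,z)$, $\psi_b(x,z)$ be the Weyl solutions of
$H\psi=z\psi$ at $a$ and $b$, and let $\Delta=W(\psi_a,\psi_b)$. For
$e\in C_c^\infty(a,b)$,
\begin{equation}\label{res}
(z-H)^{-1}e=G(z)e+\frac{(e,\psi_b)}{\Delta}\,\psi_a .
\end{equation}
Here $G(z)e$ is the solution of $(z-H)y=e$ which vanishes near $a$. It is entire
in $z$, and it is defined for every smooth $e$ vanishing near $a$.

Let $u_j(x,z)$ be any solution of $Hu=zu$, holomorphic near $z=\epsilon_j$, whose
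first $k_j$ Taylor coefficients are the $u_{j,i}$. One is obtained from Cauchy
data which are polynomial in $z$. Let $v_j(x,z)$ be a holomorphic solution with
$W(u_j,v_j)=1$. Both are taken real for real $z$. The key function is
\begin{equation}\label{R}
R_j(z)=\frac{W(u_j,\psi_a)\,W(u_j,\psi_b)}{P(z)\,W(\psi_a,\psi_b)},
\end{equation}
which does not depend on the normalization of the Weyl solutions.

For non-real $\epsilon_j$, let $m_j\geq0$ be the order of the pole of $R_j$ at
$\epsilon_j$. For real $\epsilon_j$, let
\begin{equation}\label{iota}
\iota_j=\min\Big\{n\geq0:\ \lim_{y\downarrow0}\,(iy)^{2n+1}R_j(\epsilon_j+iy)
\ \hbox{exists and lies in}\ [0,\infty)\Big\}.
\end{equation}
If $R_j\sim C(z-\epsilon_j)^{-m}$, with an integer $m\geq0$ and a real $C\ne0$,
then $\iota_j=\lfloor m/2\rfloor$ for $C>0$ and $\iota_j=\lceil m/2\rceil$ for
$C<0$. Finally, let $n_-$ be the rank of the spectral projector of $H$ on
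$\{\lambda\in\R:P(\lambda)<0\}$. We shall compare $\nu$ with
\begin{equation}\label{Lambda}
\Lambda=n_-+\sum_{\epsilon_j\in\R}\iota_j+\sum_{{\rm Im}\,\epsilon_j>0}m_j .
\end{equation}

To see that $\iota_j$ is finite, expand
\begin{equation}\label{expand}
\psi_c=\alpha_cv_j+\beta_cu_j,\qquad \alpha_c=W(u_j,\psi_c),\quad
\beta_c=W(\psi_c,v_j),\quad c=a,b .
\end{equation}
Let $\phi=\alpha v_j(\epsilon_j)+\beta u_{j,0}$ be the real normalized
eigenfunction of $H$ at $\epsilon_j$, with $\phi=0$ if there is none. As
$t=z-\epsilon_j=iy\to0$, the spectral theorem and (\ref{res}) give
$t(e_1,\psi_a)(e_2,\psi_b)/\Delta\to(e_1,\phi)(e_2,\phi)$ for all
$e_1,e_2\in C_c^\infty$. Two test functions dual to $v_j(\epsilon_j)$, $u_{j,0}$
pair with $v_j(z)$, $u_j(z)$ through a matrix $1+O(t)$. Hence
\begin{equation}\label{limits}
\frac t\Delta\begin{pmatrix}\alpha_a\alpha_b&\alpha_a\beta_b\\
\beta_a\alpha_b&\beta_a\beta_b\end{pmatrix}\longrightarrow
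\begin{pmatrix}\alpha^2&\alpha\beta\\ \alpha\beta&\beta^2\end{pmatrix}.
\end{equation}
In particular $R_j=O(t^{-k_j-1})$.

\subsection{The ends of the interval.}\label{ends}

Let $\cS=\bigcap_n{\rm Dom}(H^n)$, with norms
$\|h\|_\sigma=\|(1+|H|)^{\sigma/2}h\|$, $\sigma=0,1,\dots$. A function is {\it
physical} at the end $c$ if it agrees near $c$ with an element of $\cS$. Let
$K_c$ consist of the elements of $K$ which are physical at $c$, and let
$n_c=\dim K_c$.

We say that $c$ has {\it depth} $\sigma$ if the elements of $\cS$ vanishing near
$c$ are dense in $\cS$ for $\|\cdot\|_\sigma$. Every end has depth $0$. We call
$c$ {\it discrete} if the restriction of $H$ to an interval between $c$ and an
interior point has purely discrete spectrum. The end $c$ is {\it admissible} if
\begin{equation}\label{adm}
\hbox{it has depth $N$, or it is discrete and has a depth }\sigma\geq N-2n_c .
\end{equation}

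{\it If $H$ is bounded below, an infinite end has every depth}, so it is
admissible for all $K$. This is Chernoff's argument \cite{ch73}. Put
$F(\lambda)=\int\vartheta(\tau)\cos(\tau\sqrt\lambda)\,d\tau$, with
$\vartheta\in C_c^\infty(\R)$ and $\int\vartheta=1$. For $h\in\cS$ we have
$F(\delta^2H)h\to h$ in every norm as $\delta\to0$. Each $F(\delta^2H)$ is
continuous from $L^2$ to every norm. Thus the functions $F(\delta^2H)e$,
$e\in C_c^\infty$, are dense. They vanish near an infinite end, because the wave
$\cos(\tau\sqrt H)e$ travels with unit speed.

Let $\cD$ be the space of real smooth functions which agree near $a$ with an
element of $K$, and near $b$ with a possibly different one. Admissibility will be
used only through the following fact:
\begin{equation}\label{dense}
\begin{array}{c}
\hbox{if both ends are admissible, $\cD\cap\cS$ is $\|\cdot\|_N$-dense}\\
\hbox{among the real elements of $\cS$.}
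\end{array}
\end{equation}

To prove it, note that a smooth cutoff which is constant near each end acts
continuously in all the norms. This follows from interior regularity for even
$\sigma$ and from interpolation for odd $\sigma$. It is therefore enough to
approximate an $h\in\cS$ vanishing near $b$, and there is nothing to do if $a$
has depth $N$.

Suppose that $a$ is discrete and has depth $\sigma$, and let $Q$ be a real
polynomial of degree $n$. Take a cutoff $\chi$ which equals $1$ near $a$ and on
the support of $h$, and a point $x_1<b$ beyond the support of $\chi$. Let $H_1$
be the restriction of $H$ to $(a,x_1)$, with a Robin condition at $x_1$ for which
no root of $Q$ is an eigenvalue. Each root excludes at most one such condition.
Choose $y_i\in\cS$ vanishing near $a$, with $y_i\to Q(H)h$ in
$\|\cdot\|_\sigma$. Since $\chi$ also acts continuously between the norms of $H$
and $H_1$,
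\begin{equation}\label{approx}
h_i=\chi\,Q(H_1)^{-1}\chi\,y_i\to h\quad\hbox{in }\|\cdot\|_{\sigma+2n},
\qquad Q(H)h_i=0\ \hbox{near }a .
\end{equation}
Now let $Q$ be the characteristic polynomial of $H$ on $K_a$. The solutions of
$Q(H)f=0$ which are physical at $a$ form an $H$-invariant space with at most one
independent eigenfunction per energy. Its dimension is thus at most $n_a$, so it
equals $K_a$. Hence $h_i\in\cD\cap\cS$, which proves (\ref{dense}).

\section{Counting the nodes of the Wronskian.}

For $f\in\cD$ the function $g=P(H)f$ has compact support. We use this notation
throughout, and define
\begin{equation}
q(f_1,f_2)=(g_1,f_2),\qquad q(f)=q(f,f).
\end{equation}
This form is symmetric. Indeed, the boundary terms of Green's formula can be
taken near the ends at points where $W\neq0$. There $P(H)=A^\dagger A$ and
$Af_1=Af_2=0$, so they vanish. It follows that $(g,k)=0$ for all $k\in K$.
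Moreover $H\cD\subset\cD$, and $H$ is symmetric for $q$.

Let $\ind q$ be the supremum of the dimensions of the subspaces on which $q$ is
negative definite. We compute it first in terms of $x$ and then in terms of the
energy.

\subsection{The nodes as negative squares.}

The form extends by continuity to functions which agree with elements of $K$ near
the ends and have only $N$ locally square integrable derivatives. Smoothing on a
compact set shows that the index does not change.

Suppose that there are finitely many nodes $x_i$. Require that the derivatives of
$f\in\cD$ of orders $0,\dots,N-1$ at each $x_i$ be those of some $f_i\in K$. This
amounts to $\nu$ linear conditions. Let $\theta\in C_c^\infty(\R)$ equal $1$ near
$0$. Since $f-f_i=O((x-x_i)^N)$, the functions
\[
f_\delta=f-\sum_i\theta\big((x-x_i)/\delta\big)(f-f_i)
\]
differ from $f$ by terms which tend to $0$ in $L^2$ together with $N$
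derivatives. As $Af_\delta$ vanishes near the nodes and the ends,
$q(f_\delta)=\|Af_\delta\|^2$. Thus $q(f)\geq0$, and $\ind q\leq\nu$.

Conversely, take any finite set of nodes. Consider the broken functions
$k\,1_{x>x_i}$, where $k\in K$ is real and vanishes at $x_i$ to order at least
$N$. They span a space $Z$ of dimension $\sum d(x_i)$. The distribution
$P(H)(k\,1_{x>x_i})$ is a combination of $\delta^{(l)}(x-x_i)$ with $l<N$. It
annihilates the functions broken at $x_i$ or further to the right, so by symmetry
$q$ vanishes on $Z\times Z$.

No non-zero element of $Z$ solves $P(H)f=0$, since it vanishes near $a$. Hence,
for a basis $\zeta_l$ of $Z$, there are $e_l\in C_c^\infty$ with
$q(\zeta_l,e_n)=\delta_{ln}$. For small $\tau>0$ the matrix
$q(\zeta_l-\tau e_l,\zeta_n-\tau e_n)=-2\tau\delta_{ln}+O(\tau^2)$ is negative
definite. We conclude that
\begin{equation}\label{morse}
\ind q=\nu .
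\end{equation}

\subsection{Resolution of the form in energy.}

Let $\cA$ be the algebra whose elements $p$ consist of a smooth, polynomially
bounded function on $\R$ and a holomorphic germ at each non-real $\epsilon_j$.
Call $p$ real if $p(\bar\lambda)=\overline{p(\lambda)}$. Hermite interpolation
gives $p=\pi+Ps$, with $\pi$ a polynomial and $s\in\cA$. Define
\begin{equation}\label{T}
T_{f_1,f_2}(p)=q(\pi(H)f_1,f_2)+(s(H)g_1,g_2),\qquad T_f=T_{f,f},
\end{equation}
where $q$ is extended bilinearly to complex functions. The result does not depend
on the decomposition, since $q(P(H)s(H)f_1,f_2)=(s(H)g_1,g_2)$ for polynomial
$s$. If $\rho_g$ is the spectral measure of $H$ in the state $g$, then
\begin{equation}\label{T1}
T_f(1)=q(f),\qquad T_f(Ps)=\int s\,d\rho_g .
\end{equation}
Thus $T_f$ defines a real distribution on $\R$, equal to $\rho_g/P$ away from the
roots of $P$.

Its behaviour at the roots can be read from $C_f(z)=T_f\big((z-\lambda)^{-1}\big)$,
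where $z\notin\R$ and $P(z)\neq0$. Subtracting an element of $K$ does not change
$T_f$, so assume that $f$ vanishes near $a$. With
$Q_z(\lambda)=(P(z)-P(\lambda))/(z-\lambda)$, equations (\ref{T}) and (\ref{res})
give
\[
P(z)C_f(z)=\big(g,\,Q_z(H)f+G(z)g\big)+\frac{(g,\psi_a)(g,\psi_b)}{\Delta}.
\]
The function $Q_z(H)f+G(z)g$ vanishes near $a$, and $z-H$ maps it to $P(z)f$. It
is therefore $P(z)G(z)f$, and
\begin{equation}\label{cauchy}
C_f(z)=\frac{(g,\psi_a)(g,\psi_b)}{P(z)\Delta(z)}+\hbox{an entire function}.
\end{equation}

Put $\mu_j(z)=(g,v_j)$ and $\eta_j(z)=(g,u_j)/P(z)$. Both are holomorphic at
$\epsilon_j$, because $(g,k)=0$ for $k\in K$. Inserting (\ref{expand}) we obtain,
up to an entire function,
\begin{equation}\label{local}
C_f=R_j\mu_j^2+\frac{\alpha_a\beta_b+\beta_a\alpha_b}{\Delta}\,\mu_j\eta_j
+\frac{\beta_a\beta_b}{\Delta}\,P\eta_j^2 .
\end{equation}

There is always an $f$ with $\mu_j(\epsilon_j)\neq0$. To find it, solve $Af=e$ on
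an interval free of nodes, with $e$ a real test function there, and continue $f$
by elements of $K$. Then $\mu_j(\epsilon_j)=(e,Av_j(\epsilon_j))$, and
$Av_j(\epsilon_j)$ is not identically zero because $v_j(\epsilon_j)\notin K$.

\subsection{The case with complex $\epsilon_j$.}\label{complex}

On germs at $\epsilon_j$, the functional $T_f$ depends only on the first $k_j$
Taylor coefficients, by (\ref{T1}). This part of $T_f$ produces the principal part
of $C_f$ at $\epsilon_j$, and the remaining part contributes a function holomorphic
there. The last two terms of (\ref{local}) are holomorphic as well, since
$\Delta(\epsilon_j)\neq0$. Thus, for real $p$ supported on the pair
$\epsilon_j,\bar\epsilon_j$,
\begin{equation}\label{pair}
T_f(p^2)=2\,{\rm Re}\,\Res_{\epsilon_j}\big[R_j\,(p\mu_j)^2\big].
\end{equation}
This is a non-degenerate real quadratic form in the first $m_j$ complex Taylor
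coefficients of $p\mu_j$. Multiplying them by $i$ reverses its sign. Hence it has
$m_j$ positive and $m_j$ negative squares.

\subsection{The case with real $\epsilon_j$.}\label{real}

We need two facts about a real, compactly supported distribution $S$ in a variable
$t$, such that $t^{2n}S$ is a positive measure for some $n$. Let
$C(z)=S\big((z-t)^{-1}\big)$.

\medskip
{\it i) For any integer $n\geq0$, we have $t^{2n}S\geq0$ if and only if
$(iy)^{2n+1}C(iy)$ has a limit in $[0,\infty)$ as $y\downarrow0$. The limit is then
the mass of $t^{2n}S$ at $0$.}

The transform $C_n$ of $S_n=t^{2n}S$ differs from $z^{2n}C$ by a polynomial. If
$S_n\geq0$, dominated convergence gives the limit. Conversely, if the limit exists
for $n$, it is $0$ for all larger integers. By descending induction we may assume
that $S_{n+1}\geq0$. Then
\[
{\rm Re}\,[iy\,C_n(iy)]=S_n\Big(\frac{y^2}{y^2+t^2}\Big)
=S_n(1)-\int\frac{dS_{n+1}}{y^2+t^2}.
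\]
Since this stays bounded, $S_{n+1}$ has no atom at $0$ and $S_{n+1}/t^2$ is a finite
measure. Therefore $S_n=S_{n+1}/t^2+c_0\delta+c_1\delta'$, and
$iy\,C_n(iy)=c_0-c_1/(iy)+o(1)$. The hypothesis forces $c_1=0$ and $c_0\geq0$.

\medskip
{\it ii) If $n\geq0$ is the least integer with $t^{2n}S\geq0$, then $S(p^2)$ is
negative definite on an $n$-dimensional space of real smooth functions $p$, which
can be supported in any given neighbourhood of $0$.}

Let $l\leq n$ be the least non-negative integer with
$\int_{t\neq0}t^{2l}dS<\infty$. Then $t^{2l}S$ is a finite positive measure without
an atom at $0$, plus a distribution $L$ supported at $0$. On polynomials write
\[
L(p)=\Res_0\big[(c_mt^{-m}+\dots+c_1t^{-1})\,p\big],\qquad c_m\neq0,
\]
with $m=0$ if $L=0$. The number $n-l$ is the least $i$ for which $t^{2i}L$ is a
non-negative multiple of $\delta$. This is $\lfloor m/2\rfloor$, plus one if $m$ is
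odd and $c_m<0$. It is also the number of negative squares of $L(p^2)$ on the
polynomials of degree less than $m$. Indeed, the matrix of that form is
anti-triangular with $c_m$ on the anti-diagonal, and the other coefficients can be
deformed to zero without changing its determinant.

Let $X$ be a space of polynomials of dimension $n-l$ on which $L(p^2)$ is negative
definite, and let $Y=\{\deg p<l\}\oplus t^lX$. Take $\theta$ as before, even and
non-increasing in $|t|$. For $p\in Y\setminus\{0\}$, the quantity
$S(\theta(t/\delta)^2p^2)$ decreases as $\delta\downarrow0$. Its limit is
$L(p_1^2)<0$ if $p=t^lp_1$, and it is $-\infty$ otherwise. By compactness of the
unit sphere of $Y$, the form is negative definite for all small $\delta$. This
proves {\it ii)}.

\medskip
Assume now that $n_-<\infty$. Then $P\geq0$ on the part of $\Sp(H)$ which is close
to $\epsilon_j$. Take a cutoff $0\le\chi_j\le1$ with small support, equal to $1$
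near $\epsilon_j$. By (\ref{T1}), $(\lambda-\epsilon_j)^{2n}\chi_jT_f\geq0$ for
$2n>k_j$. So {\it i)} and {\it ii)} apply to $S=\chi_jT_f$, centred at
$\epsilon_j$. Its transform differs from $C_f$ by a function holomorphic at
$\epsilon_j$.

By (\ref{limits}) and (\ref{local}), as $t=z-\epsilon_j=iy\to0$,
\[
t\,(C_f-R_j\mu_j^2)\to2\alpha\beta\,\mu_j(\epsilon_j)\eta_j(\epsilon_j).
\]
If this limit is not zero, then $tR_j\mu_j^2\sim\alpha^2\mu_j(\epsilon_j)^2/P$ is
unbounded, and so is $tC_f$. Hence, for every $n\geq0$, $t^{2n+1}C_f$ has a finite
limit exactly when $t^{2n+1}R_j\mu_j^2$ has one, and the limits agree. Since the
Taylor coefficients of $\mu_j$ are real, the definition (\ref{iota}) gives two
consequences:
\begin{itemize}
\item[(a)] If $\mu_j$ vanishes at $\epsilon_j$ to order at least $\iota_j$, then
$\chi_jT_f$ is a positive measure.
\item[(b)] If $\mu_j(\epsilon_j)\neq0$, then $T_f(p^2)$ is negative definite on an
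$\iota_j$-dimensional space of real functions supported arbitrarily close to
$\epsilon_j$.
\end{itemize}

\subsection{The node formula.}

We first bound $\ind q$ from above, assuming as we may that $n_-<\infty$. Impose the
following real linear conditions on $f$:
\begin{itemize}
\item $n_-$ conditions making $g$ orthogonal to the eigenfunctions with $P(E)<0$;
\item $\iota_j$ conditions for each real $\epsilon_j$, as in (a);
\item $m_j$ conditions for each complex pair, making (\ref{pair}) non-negative when
$p=1$ on the pair.
\end{itemize}
Split $1\in\cA$ into the $\chi_j$, the unit germs at the complex pairs, and a
remainder $\chi\geq0$ which vanishes near all the roots. Each piece gives a
non-negative contribution to $q(f)=T_f(1)$, the last one being
$\int\chi\,d\rho_g/P$. Thus $\ind q\leq\Lambda$.

For the opposite inequality let both ends be admissible. On pairs $(f;h)$, with
$f\in\cD$ and real $h\in\cS$, define
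\[
\hat q(f;h)=q(f)+2(g,h)+(P(H)h,h).
\]
For $h\in\cD\cap\cS$ this equals $q(f+h)$. By (\ref{dense}), every Gram matrix of
$\hat q$ is a limit of Gram matrices of $q$. Hence $\ind\hat q\leq\ind q$.

For real $p=\pi+Ps$, with $\deg\pi<N$, put $[p,f]=(\pi(H)f;s(H)g)$. Expanding both
sides with (\ref{T}) gives, for the associated bilinear form,
\begin{equation}\label{orth}
\hat q\big([p_1,f_1],[p_2,f_2]\big)=T_{f_1,f_2}(p_1p_2),\qquad
\hat q\big([p,f],(0;h)\big)=(p(H)g,h).
\end{equation}
The pairs $(0;h)$, with $h$ in the spectral subspaces of compact subsets of
$\{P<0\}$, supply $n_-$ negative squares. This settles the case $n_-=\infty$.
Otherwise choose $f_j$ with $\mu_j(\epsilon_j)\neq0$ for each $j$. By (b) and
section~\ref{complex}, the pairs $[p,f_j]$ supply $\iota_j$ negative squares for each
real root and $m_j$ for each complex pair. The supports of the functions $p$ can be
kept disjoint for different roots, and away from the eigenvalues with $P(E)<0$. By
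(\ref{orth}) all these subspaces are then mutually orthogonal, so
$\ind\hat q\geq\Lambda$. Together with (\ref{morse}), this proves our main result.

\begin{theorem}\label{th1}
For every seed space $K$ we have $\nu\leq\Lambda$. If both ends are admissible, then
\begin{equation}\label{main}
\nu=n_-+\sum_{\epsilon_j\in\R}\iota_j+\sum_{{\rm Im}\,\epsilon_j>0}m_j .
\end{equation}
In particular, (\ref{main}) holds for every $K$ when $(a,b)=\R$ and $H$ is bounded
below.
\end{theorem}

As a first application, let $H$ have purely discrete spectrum $E_0<E_1<\cdots$, and
take as seeds the eigenfunctions with labels $n_1<\dots<n_N$. Both ends are discrete
and $K_a=K_b=K$, so they are admissible. We can take $u_j=\psi_a$, which gives
$R_j=0$. Thus
\begin{equation}
\nu=\#\Big\{n\geq0:\prod_{i=1}^N(n-n_i)<0\Big\}=\sum_{i=1}^N(-1)^{N-i}(n_i-i+1).
\end{equation}
This is the formula of \cite{gg15}, now valid without any non-degeneracy assumption.
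The case $\nu=0$ is the Krein--Adler theorem.

\section{Classification of the regular SUSY transformations.}

In this section both ends are assumed to be admissible.

\subsection{The regularity conditions.}

All the terms of (\ref{main}) are non-negative, so $W$ is nodeless exactly when each
of them vanishes. For non-real $\epsilon_j$, the functions $\alpha_a$ and $\alpha_b$
cannot both vanish at $\epsilon_j$, since $\Delta=\beta_a\alpha_b-\alpha_a\beta_b$.
Thus $m_j=0$ means that one of them vanishes to order $k_j$. We arrive at the
following criterion.

\begin{theorem}\label{th2}
The Wronskian is nodeless if and only if three conditions hold:
\begin{itemize}
\item[i)] $P\geq0$ on $\Sp(H)$;
\item[ii)] for every real $\epsilon_j$, the limit
$\omega_j=\lim_{y\downarrow0}iy\,R_j(\epsilon_j+iy)$ exists and lies in $[0,\infty)$;
\item[iii)] every chain with non-real $\epsilon_j$ consists of the first $k_j$ Taylor
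coefficients of a suitably normalized Weyl solution.
\end{itemize}
\end{theorem}

Condition {\it ii)} can be solved explicitly when $k_j\geq2$ and $\epsilon_j$ is
outside the essential spectrum. The Weyl solutions can then be taken real,
holomorphic and non-zero near $\epsilon_j$. Let $o_a$, $o_b$, $o$ be the orders of
$\alpha_a$, $\alpha_b$, $\Delta$ at $\epsilon_j$, so that $\min(o_a,o_b)\leq o$. The
condition requires $k_j+o-o_a-o_b\leq1$. Hence $o_c\geq k_j-1$ for some end $c$.
Normalizing $\psi_c$ by $\beta_c=1$, we see that the chain must have the form
\begin{equation}\label{chain}
u_{j,i}=\frac1{i!}\,\partial_z^i\psi_c(\epsilon_j)
+\gamma_j\,\delta_{i,k_j-1}\,v_j(\epsilon_j),\qquad W(\psi_c,v_j)=1,\quad
\gamma_j\in\R .
\end{equation}
Thus only the last member of the chain may depart from a Weyl solution.

Conversely, for a chain (\ref{chain}) with $k_j\geq2$, take
$u_j=\psi_c+\gamma_jt^{k_j-1}v_j$, where $t=z-\epsilon_j$. For $c=a$ we get
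\[
R_j=-\frac{\gamma_jt^{k_j-1}}{P}
\Big(1-\gamma_jt^{k_j-1}\frac{\beta_a\beta_b}{\Delta}\Big),
\]
and for $c=b$ the term $1$ in the bracket becomes $-1$. By (\ref{limits}),
\begin{equation}\label{omega}
\omega_j=\frac{\delta_{k_j,2}\,B_j\gamma_j^2\mp\gamma_j}
{\prod_{i\neq j}(\epsilon_j-\epsilon_i)^{k_i}},
\end{equation}
with the upper sign for $c=a$. Here $B_j=\|u_{j,0}\|^{-2}$ if $\epsilon_j$ is an
eigenvalue of $H$, and $B_j=0$ otherwise. We have $\iota_j=0$ if $\omega_j\geq0$ and
$\iota_j=1$ if $\omega_j<0$. This calculation also holds inside the continuum,
provided that $\psi_c$ extends to a real, holomorphic, non-zero family of solutions
which are physical at $c$.

\subsection{The spectrum of the partner.}

Let $W$ be nodeless. Then $q(f)=\|Af\|^2$ on $\cD$. By (\ref{dense}),
$A\cS\subset L^2$ and $(Ah_1,Ah_2)=(P(H)h_1,h_2)$ on $\cS$. It follows from
(\ref{susy}) that $\widetilde H$ is symmetric on $A\cS$. Apply this to Weyl
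solutions multiplied by cutoffs. We find that $A\psi_c(z)$ is square integrable near
$c$, and that $W(A\psi_c(z_1),A\psi_c(z_2))$ tends to $0$ at $c$. Hence the
$A\psi_c(z)$ with $P(z)\neq0$ are the Weyl solutions of a self-adjoint realization of
$\widetilde H$. This is automatic at a limit point end, and it fixes the boundary
condition at a limit circle end. We use this realization.

Given a real $e\in C_c^\infty$, solve $Af=e$. Then $f\in\cD$ and $g=A^\dagger e$. By
(\ref{res}) for $\widetilde H$ and (\ref{susy}), the function
$(e,(z-\widetilde H)^{-1}e)$ equals $(g,\psi_a)(g,\psi_b)/(P\Delta)$ up to an entire
function. So does $C_f$, by (\ref{cauchy}). Since $\Lambda=0$, sections
\ref{complex} and \ref{real} show that $T_f$ is a positive measure on $\R$, with mass
$\omega_j\mu_j(\epsilon_j)^2$ at each real $\epsilon_j$. Stieltjes inversion
identifies it with the spectral measure of $\widetilde H$ in the state $e$:
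\begin{equation}\label{measure}
\widetilde\rho_e=1_{P\neq0}\,\frac{\rho_g}{P}
+\sum_{\epsilon_j\in\R}\omega_j\,\big(e,Av_j(\epsilon_j)\big)^2\,
\delta_{\epsilon_j}.
\end{equation}

The first term shows that $e\mapsto(1_{P\neq0}P^{-1/2})(H)A^\dagger e$ extends to an
isometry of $[\ker P(\widetilde H)]^\perp$ which preserves spectral measures. Its
range contains $P(H)^{1/2}(\cD\cap\cS)$, so by (\ref{dense}) it is all of
$[\ker P(H)]^\perp$. The second term gives the spectral projector of $\widetilde H$
at each real $\epsilon_j$. We have proved the following.

\begin{theorem}\label{th3}
If $W$ is nodeless, $H$ and $\widetilde H$ are unitarily equivalent after their
eigenspaces at the factorization energies are removed. A real $\epsilon_j$ is an
eigenvalue of $\widetilde H$ if and only if $\omega_j>0$. Its normalized
eigenfunction is then $\sqrt{\omega_j}\,Av_j(\epsilon_j)$.
\end{theorem}

\section{Coulomb partners of arbitrary order.}

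Consider on $(0,\infty)$ the potential
\begin{equation}
V(r)=-\frac2r+\frac{\ell(\ell+1)}{r^2},\qquad\ell=0,1,\dots,
\end{equation}
with the Dirichlet condition at the origin when $\ell=0$. The eigenvalues are
$E_n=-1/n^2$, $n>\ell$, and the continuum is $[0,\infty)$. The Weyl solution at the
origin,
\begin{equation}
\psi_0(r,z)=r^{\ell+1}e^{-\kappa r}\,
{}_1F_1\Big(\ell+1-\frac1\kappa,2\ell+2;2\kappa r\Big),\qquad\kappa=\sqrt{-z},
\end{equation}
is entire in $z$. It may be multiplied by any real holomorphic factor which does not
vanish at the energy considered.

The infinite end is always admissible. The origin is discrete, and we claim that it
has depth $\ell+1$. Use (\ref{approx}) with $\sigma=0$ and a polynomial $Q$ of large
degree with simple real roots. It is then enough to approximate functions $h$ which
near $0$ are finite combinations of solutions $\psi_0(r,z_i)$. Put
$h_\delta=\theta(r/\delta)h$. This function is $O(\delta^{\ell+1})$, its support has
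length $O(\delta)$, and $H^ih_\delta=O(\delta^{\ell+1-2i})$. Hence
$(h_\delta,H^ih_\delta)=O(\delta^{2\ell+3-2i})$ tends to $0$ for $i\leq\ell+1$. As $H$
is bounded below, $\|h_\delta\|_{\ell+1}\to0$, which proves the claim. Theorems
\ref{th1}--\ref{th3} therefore apply whenever
\begin{equation}\label{coul}
N-2n_0\leq\ell+1,
\end{equation}
where $n_0$ is the number of independent seeds which are physical at the origin.

In particular, take arbitrary distinct real energies and chains (\ref{chain}) built
on $\psi_0$, with all $k_j\geq2$. Then $n_0\geq\sum(k_j-1)\geq N/2$, so (\ref{coul})
holds. If $P$ is negative somewhere on $[0,\infty)$, there are infinitely many nodes.
Otherwise
\begin{equation}\label{coulnodes}
\nu=\#\{n>\ell:P(-1/n^2)<0\}+\#\{j:\omega_j<0\},
\end{equation}
with $\omega_j$ given by (\ref{omega}) with the upper sign.

\subsection{The case with one factorization energy.}

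For a chain of length $k=2$ we have $W=\gamma-\int_0^ru_{1,0}^2\,dr'$, so $\gamma$ is
the parameter $w_0$ of \cite{fs05}. If $u_{1,0}$ is a normalized bound state, then
$\omega=w_0(w_0-1)$. We recover the regularity domain $(-\infty,0]\cup[1,\infty)$
found there, and the loss of the level at $w_0=0,1$.

For every $k\geq3$ we have $\omega=-\gamma$. If $k$ is even, $W$ is nodeless for
$\gamma\leq0$ and has exactly one node for $\gamma>0$, whatever the real energy
$\epsilon$. The partner has a bound state at $\epsilon$ for $\gamma<0$ and none for
$\gamma=0$. For $\epsilon>0$ this bound state is embedded in the continuum. If $k$ is
odd, there is one further node for each level $E_n<\epsilon$. For $k=3$ this agrees
with the regularity conditions of \cite{fs11}.

\subsection{The case with two chains of odd length.}

Let $k_1,k_2\geq3$ be odd, and let $E_n\leq\epsilon_1<\epsilon_2\leq E_{n+1}$ with
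$n>\ell+1$. Each chain alone gives a singular potential. For the two together,
$P\geq0$ on $\Sp(H)$ and
\[
\omega_1=\frac{\gamma_1}{(\epsilon_2-\epsilon_1)^{k_2}},\qquad
\omega_2=-\frac{\gamma_2}{(\epsilon_2-\epsilon_1)^{k_1}} .
\]
The transformation is thus regular if and only if $\gamma_1\geq0\geq\gamma_2$. In
that case $\epsilon_j$ is a level of $\widetilde H$ exactly when $\gamma_j\neq0$.

\subsection{A case with an inadmissible origin.}

The restriction (\ref{coul}) cannot in general be relaxed, even by one unit. Take
$\ell=0$ and a chain of length two at an energy $\epsilon<0$ which is not an
eigenvalue. Let $u_{1,0}$ be proportional to neither Weyl solution, so that
$N-2n_0=2$. Then $R_1$ has a double pole and $\Lambda=1$. However, $u_{1,0}$ is
bounded at the origin, and $W=w_0-\int_0^ru_{1,0}^2\,dr'$ is nodeless for $w_0<0$.

\section{Conclusions}

The number of nodes of a confluent Wronskian is the sum of a spectral term and of one
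local term for each Jordan chain. As a consequence, the regularity of a SUSY
transformation of any order can be decided without computing the Wronskian, and the
same data give the new levels and their normalization. For smooth real Hamiltonians on
the line which are bounded below, the result covers every real transformation. On other
intervals the equality requires condition (\ref{adm}). When that condition fails we have
proved only $\nu\leq\Lambda$, so the conditions of Theorem~\ref{th2} remain sufficient
for regularity but need not be necessary.

\end{document}
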